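# The range of validity of kernel adaptation theory in deep neural networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Fischer et al. (2024) describe feature learning in deep Bayesian networks by forward-backward equations for the layer kernels. They state that these equations are exact when the number of samples $P$ is proportional to the width $N$. Existing large deviation theorems do not cover this limit, in which the kernels have of order $N^2$ entries. We prove a finite-width large deviation bound for deep non-linear networks with error $O(\ln N/\sqrt N)$. The bound is uniform in the number of samples, the input dimension and the data, and its rate is optimal up to the logarithm. For $P=\alpha N$ it shows that the theory gives the log-evidence up to $o(N)$, for every data set, once the feature scale $\gamma$ of the output satisfies $\gamma\gg\ln^2N$. The posterior kernels then concentrate on near-maximizers of the action. For every fixed $\gamma$, including standard scaling, we give data for which both the evidence and the predictor are wrong at leading order.

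## 1 Introduction

A wide network with Gaussian weights is a Gaussian process whose kernel, the NNGP kernel, does not depend on the labels. Kernel adaptation theory goes beyond this limit by treating the kernels of all layers as order parameters. Fischer et al. (2024) obtain an action for these kernels from the Gärtner–Ellis theorem, and obtain forward-backward equations as its stationarity conditions.

That theorem applies in fixed dimension. For $P=\alpha N$, order $N^2$ kernel entries fluctuate while the action is only of order $N$. It is therefore unclear whether the saddle point describes the posterior. We show that the answer depends on the feature scale $\gamma$, the factor by which the output variance is reduced.

We establish four results:

- a non-asymptotic Laplace principle for the kernels of all layers, with an error independent of $P$ and of the input dimension (Theorem 1);
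- explicit finite-width bounds for the evidence and the posterior kernels on arbitrary data (Theorem 2);
- the forward-backward equations for every maximizer, with uniqueness and stability at weak coupling (Theorem 3);
- failure of the theory at every fixed feature scale and every depth (Theorem 4).

Together they locate the boundary of validity in the proportional limit up to a factor $\ln^2N$.

## 2 Related works

The action and equations studied here are those of Fischer et al. (2024). Related adaptive theories are due to Seroussi et al. (2023), Yang et al. (2023) and Lauditi et al. (2025); the last works in mean-field scaling at fixed $P$. Seroussi et al. (2023) and Rubin et al. (2025) argue by field-theoretic expansions that reducing the output scale suppresses corrections to the saddle point. Helias et al. (2026) examine the large deviation step for Wishart matrices and justify it at fixed input dimension.

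Rigorous large deviation principles for deep networks are given by Macci et al. (2024, 2026), Andreis et al. (2026) and Papagiannouli et al. (2026). They are asymptotic and keep the input set fixed, either finite or a compact set in fixed dimension. For one hidden layer, convexity gives dimension-free mean-field bounds (Nitanda, 2024), but the deep problem lacks this convexity. Vaintrob and Hänni (2026) use relative entropy per neuron to study how learnability in mean-field Bayesian networks depends on width. To our knowledge, no earlier result bounds the error of the action for deep non-linear networks uniformly in $P$.

In standard scaling, the proportional limit has been treated by kernel renormalization for linear networks (Li and Sompolinsky, 2021) and, under Gaussian or Wishart ansätze, for non-linear ones (Pacelli et al., 2023; Baglioni et al., 2026a,b). These works suggest that the bare saddle point fails there. Theorem 4 proves this without an ansatz.

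## 3 Finite-width theory of the Bayesian posterior

### 3.1 Network prior and action

The network has $L$ hidden layers of width $N$ and a scalar output:

$$h^{(0)}=W^{(0)}x+b^{(0)},\qquad h^{(l)}=W^{(l)}\phi(h^{(l-1)})+b^{(l)}\quad(1\le l\le L),\qquad f=h^{(L)}/\sqrt\gamma .$$

All parameters are independent centered Gaussians. The weight variances are $g_0/D$ and $g_l/N$, and the bias variance is $g_b$. Standard scaling is $\gamma=1$ and mean-field scaling is $\gamma\propto N$. The inputs $x_1,\dots,x_P\in\mathbb R^D$ satisfy $|x_j|^2\le D$. The labels $Y\in\mathbb R^P$ are modeled with Gaussian noise of variance $\kappa>0$.

We assume that $\phi\in C^2$ and that $\phi,\phi',\phi''$ are bounded, as for erf and tanh. Constants $c$ may change from line to line. They depend only on $\phi$ and on an upper bound for $g_0,\dots,g_L,g_b$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\mathcal N_C$ for the centered Gaussian law with covariance $C$.

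For a law $\nu$ of $h\in\mathbb R^P$, put $\phi=(\phi(h_j))_j$ and

$$T_l\nu=g_l\langle\phi\phi^{\mathsf T}\rangle_\nu+g_b\mathbf 1\mathbf 1^{\mathsf T}.$$

Let $\hat C^{(0)}=C^{(0)}=g_0XX^{\mathsf T}/D+g_b\mathbf 1\mathbf 1^{\mathsf T}$. Given the earlier layers, the $N$ neurons of layer $l-1$ are i.i.d. with law $\mathcal N_{\hat C^{(l-1)}}$. The kernel $\hat C^{(l)}$ is $T_l$ applied to their empirical measure. All kernels lie in the set $\mathcal K$ of positive semidefinite matrices with diagonal entries at most $q$, for a suitable constant $q\le c$.

With $\mathbb E$ the prior expectation, the evidence is

$$p(Y)=\mathbb E\,e^{\mathcal S_D(\hat C^{(L)})},\qquad \mathcal S_D(C)=\ln\mathcal N(Y\,|\,0,\;C/\gamma+\kappa I).$$

The action of Fischer et al. (2024) on $\mathcal K^L$ is

$$\mathcal S(C)=\mathcal S_D(C^{(L)})-\Gamma(C),\qquad \Gamma(C)=\sum_{l=1}^L\Gamma_l(C^{(l)}|C^{(l-1)}).$$

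Here $\Gamma_l(\cdot|C)$ is the Legendre transform of

$$\mathcal W_l(\tilde C|C)=g_b\mathbf 1^{\mathsf T}\tilde C\mathbf 1+N\ln\big\langle e^{g_l\phi^{\mathsf T}\tilde C\phi/N}\big\rangle_{\mathcal N_C}.$$

The theorems of Cramér and Sanov and the contraction principle (Dembo and Zeitouni, 1998) give the equivalent form

$$\Gamma_l(C'|C)=N\min\{\mathrm{KL}(\nu\|\mathcal N_C):T_l\nu=C'\}.\tag{1}$$

The function $\Gamma$ is lower semicontinuous and vanishes at the NNGP kernels. Since $\mathcal K$ is compact, $\mathcal S$ attains its maximum.

### 3.2 A large deviation bound uniform in the number of samples

We need a distance in which sampling errors are small and the likelihood is still well controlled. Define

$$\rho(C,C')=\min\{\|A-A'\|:AA^{\mathsf T}=C,\ A'A'^{\mathsf T}=C'\},$$

$$d(C,C')^2=\frac1P\Big(\rho(C,C')^2+|\mathrm{diag}(C-C')|^2\Big).$$

The factors $A,A'$ may have any common number of columns. Thus $\rho$ is an operator-norm version of the Bures distance, like that of Kretschmann et al. (2008). The metric $d$ controls the root mean square of the entries:

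$$\|C-C'\|_{\rm rms}:=\|C-C'\|_F/P\le2\sqrt q\,d(C,C').$$

For tuples of kernels, distances are summed over layers. Put $\delta_N=\ln(eN)/\sqrt N$.

**Theorem 1.** *Let $\Lambda\ge0$. Let $F:\mathcal K^L\to\mathbb R$ be $\ell$-Lipschitz for $d$, with $\sup F-\inf F\le1+\Lambda$. Then for all $N,P,D$ and all inputs,*

$$\Big|\frac1N\ln\mathbb E\,e^{NF(\hat C)}-\max_C\Big[F(C)-\frac{\Gamma(C)}N\Big]\Big|\le K\ell\,\delta_N,\qquad K=c^L(1+\Lambda)^{(L-1)/2}.$$

The proof is in Appendix A. Its main step shows that a non-Gaussian neuron law can be moved from one Gaussian base to another at no additional entropy cost, with a Lipschitz change in the next kernel.

The rate is optimal up to the logarithm. Take odd $\phi\not\equiv0$, $g_b=0$ and $P=N+1$ orthogonal inputs of equal norm. The last NNGP kernel is $q_LI$ with $q_L>0$, while $\hat C^{(L)}$ is singular. For $F=-\min\{1,d(C^{(L)},q_LI)\}$, the left side is therefore at least $\min\{1,\sqrt{q_L/(N+1)}\}$.

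### 3.3 Evidence and posterior kernels

From now on let

$$\Lambda=\frac{|Y|^2}{2\kappa N},\qquad \tau=\frac P{\gamma\kappa},\qquad \varepsilon_N=K\Lambda\sqrt\tau\,\delta_N+\frac{q\tau}{2N}.$$

**Theorem 2.** *The following hold for every data set and every width.*

*(a) $|\ln p(Y)-\max\mathcal S|\le N\varepsilon_N$.*

*(b) Let $8\varepsilon_N\le\varepsilon\le1$. With posterior probability at least $1-e^{-N\varepsilon/2}$, there is $C^\circ\in\mathcal K^L$ such that*

$$\mathcal S(C^\circ)\ge\max\mathcal S-N\varepsilon\qquad\text{and}\qquad d(\hat C,C^\circ)\le4K\delta_N .$$

Given the last kernel $C$, the posterior mean of the training outputs is

$$f_C=Y-R_CY,\qquad R_C=\big(I+C/(\gamma\kappa)\big)^{-1}.$$

Appendix B proves the theorem and the bound $|f_C-f_{C'}|\le\sqrt\tau\,d(C,C')\,|Y|$. Part (b) thus controls the predictor too.

### 3.4 Forward-backward equations

Let $\mathcal P_l$ be the law proportional to $\exp(g_l\phi^{\mathsf T}\tilde C^{(l)}\phi/N)\,\mathcal N_{C^{(l-1)}}$. Write $R=R_{C^{(L)}}$. The forward-backward equations are

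$$C^{(l)}=T_l\mathcal P_l\quad(1\le l\le L),\tag{2}$$

$$\tilde C^{(l-1)}=\partial_C\mathcal W_l(\tilde C^{(l)}|C^{(l-1)})\quad(2\le l\le L),\qquad \tilde C^{(L)}=\frac{\kappa^{-1}RYY^{\mathsf T}R-R}{2\gamma\kappa}.\tag{3}$$

By Price's theorem, with $v=\tilde C^{(l)}\phi$,

$$(\partial_C\mathcal W_l)_{jk}=\Big\langle g_l\tilde C^{(l)}_{jk}\phi'_j\phi'_k+\delta_{jk}\,g_l\phi''_jv_j+\frac{2g_l^2}{N}\phi'_j\phi'_kv_jv_k\Big\rangle_{\mathcal P_l}.$$

We keep all three terms and the full non-Gaussian measure. Below, $\|\cdot\|_1$ is the sum of the absolute values of the entries.

**Theorem 3.**

*(a) Every maximizer of $\mathcal S$ solves (2) and (3) for suitable $\tilde C^{(l)}$.*

*(b) Suppose $\mathcal S(C^\circ)\ge\max\mathcal S-N\varepsilon$. Then there is $C$ with $\|C-C^\circ\|_{\rm rms}\le\sqrt{L\varepsilon}$ that solves (2) exactly and solves (3) up to additive residuals $E^{(l)}$ with $\sum_l\|E^{(l)}\|_1\le2N\sqrt{L\varepsilon}$.*

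*(c) Suppose $\phi$ has four bounded continuous derivatives and $w:=(\Lambda+1/N)\,\tau(1+\tau)\le c^{-L}$. Then (2) and (3) have a unique solution $C_*$, and on the event of Theorem 2(b),*

$$\|\hat C-C_*\|_{\rm rms}\le c^L\sqrt\varepsilon+cK\delta_N .$$

The proof is in Appendix C. For comparison with (b), $\|\tilde C^{(L)}\|_1=O(N)$ when $\Lambda$ and $\tau$ are bounded.

## 4 The role of the feature scale

In this section $L$, $\kappa$ and the variances are fixed, $P/N\to\alpha\in(0,\infty)$, $\gamma\ge1$ and $|Y|^2=O(P)$.

### 4.1 Large feature scales make the theory exact

Here $\Lambda=O(1)$ and $\tau=O(N/\gamma)$. Theorem 2 gives, uniformly over data sets,

$$\frac1N\,\big|\ln p(Y)-\max\mathcal S\big|=O\Big(\frac{\ln N}{\sqrt\gamma}\Big).\tag{4}$$

The action is therefore exact to leading order whenever $\gamma\gg\ln^2N$. This range extends far below mean-field scaling. Adaptation remains a leading-order effect in it: for $1\ll\gamma\le P$, Appendix D.2 gives data for which $\max\mathcal S$ exceeds the NNGP value by order $N$.

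Now let $\gamma=\gamma_1N$, with $\gamma_1$ a large enough constant that Theorem 3(c) applies. With high posterior probability, all kernels are then within $O(N^{-1/4}\ln^{1/2}N)$, in root mean square, of the unique solution of (2) and (3).

The bounds also apply outside the proportional limit. If $\gamma\propto N$ and the loss is averaged over samples, so that $\kappa\propto P/N$, then $\varepsilon_N=O(\delta_N)$ for every $P$.

### 4.2 Fixed feature scales do not

**Theorem 4.** *Fix $\gamma\ge1$ and $L\ge1$. Let $\phi\not\equiv0$ be odd, $g_b=0$ and all $g_l>0$. Let the inputs be orthogonal with $|x_j|^2=D$. Put $\mathcal E(Y)=\ln p(Y)-\max\mathcal S$. There is $c'>0$ such that, for all large $N$:*

*(a) $\mathcal E(0)\ge c'N$, whereas $\mathcal E(Y)\le\ln4$ for some $Y$ with $|Y|^2=O(P)$.*

*(b) For some $Y$ with $|Y|^2=O(P)$, the posterior mean $\bar f$ of the training outputs satisfies $|\bar f-f_{C^{(L)}}|^2\ge c'P$ for every maximizer $C$ of $\mathcal S$.*

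By (a), no label-independent normalization repairs the action. By (b), the saddle-point predictor has an error of order one per sample. The proof is in Appendix D.1.

## 5 Discussion

In the proportional limit, the kernel action is exact for all data when $\gamma\gg\ln^2N$, and it can fail at any fixed $\gamma$. Empirical kernels fluctuate on the scale $N^{-1/2}$ in the metric $d$, while the likelihood per neuron varies on the scale $\tau^{-1/2}\propto(\gamma/N)^{1/2}$. The saddle point is reliable when these two scales separate.

**Limitations.** The window $1\ll\gamma\lesssim\ln^2N$ remains open. The proofs require bounded smooth activations and $\kappa>0$. Uniqueness is proved only at weak coupling; otherwise the kernel statements concern near-maximizers. The constants grow exponentially with depth, so the bounds do not address large-depth behavior near criticality.

**Outlook.** The logarithm enters only through Lemma 3. Removing its effect would make $\gamma\to\infty$ the exact condition for validity on all data.

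# Appendix

## A Proof of Theorem 1

### A.1 The metric

Factorizing a joint second-moment matrix shows that

$$\rho(C,C')=\min\ \sup_{|t|=1}\big\langle(t\cdot(\xi-\xi'))^2\big\rangle^{1/2}.\tag{5}$$

The minimum is over pairs of random vectors with second moments $\langle\xi\xi^{\mathsf T}\rangle=C$ and $\langle\xi'\xi'^{\mathsf T}\rangle=C'$. It is attained by compactness, and the pair may be taken jointly Gaussian. This has the following consequences.

- Gluing Gaussian pairs gives the triangle inequality.
- Mixing pairs shows that $\rho^2$, and hence $d^2$, is jointly convex.
- For $E\succeq0$, adding an independent centered vector gives $\rho(C,C+E)\le\|E\|^{1/2}$ and $\rho(C+E,C'+E)\le\rho(C,C')$.

The metric $d$ is continuous because $\rho\le\|C^{1/2}-C'^{1/2}\|$, and $\mathcal K$ has $d$-diameter at most $c$. The root-mean-square bound of Section 3.2 follows from $C-C'=(A-A')A^{\mathsf T}+A'(A-A')^{\mathsf T}$.

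### A.2 Stability of one layer

**Lemma 1.** *Let $\psi$ be $\phi$ or $\phi^2$. Let $C=AA^{\mathsf T}$ and $C'=A'A'^{\mathsf T}$ lie in $\mathcal K$, and put $\sigma^2=\|A-A'\|^2+|\mathrm{diag}(C-C')|^2$. For a unit vector $t$ and standard Gaussian $z$, let*

$$\Delta=t\cdot\big(\psi(Az)-\psi(A'z)\big).$$

*Then every law $\pi$ of $z$ satisfies $\langle\Delta^2\rangle_\pi\le c\sigma^2\big(1+\mathrm{KL}(\pi\|\mathcal N_I)\big)$.*

*Proof.* Let $b\ge1$ bound $|\psi'|$ and $|\psi''|$.

*Step 1: an infinitesimal version.* Let $M$ have rows of squared norm at most $q$. Let $B$ satisfy $\|B\|\le1$ and $|\mathrm{diag}(MB^{\mathsf T})|\le1$. Put $v_j=t_j\psi'((Mz)_j)$ and $G=v\cdot Bz$, so that $|v|\le b$. We claim

$$\ln\mathbb E\,e^{sG}\le b|s|+cs^2\qquad(s\in\mathbb R).\tag{6}$$

Changing the sign of $t$, we may assume $s>0$. The matrix $M_t=\mathrm{diag}(t)M$ satisfies $\|M_t\|_F^2\le q$. Let $\Pi$ project onto its right singular vectors with singular value above $1/(2bs)$. The rank of $\Pi$ is $r\le4b^2qs^2$. With $y=\Pi^\perp z$ and $u=\Pi^\perp B^{\mathsf T}v$,

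$$G\le b|\Pi z|+u\cdot y,\qquad |u|\le b .$$

Fix $\Pi z$. The Jacobian of $u$ with respect to $y$ is $J=\Pi^\perp H\Pi^\perp$, where $H=B^{\mathsf T}\mathrm{diag}(\psi''(Mz))M_t$. The choice of $\Pi$ gives $\|sJ\|\le\frac12$, and $\|J\|_F\le\|H\|_F\le b\sqrt q$. The condition on $\mathrm{diag}(MB^{\mathsf T})$ gives $|\mathrm{tr}H|\le b$. Hence

$$|\mathrm{tr}J|=|\mathrm{tr}H-\mathrm{tr}\,\Pi H|\le b+\sqrt r\,b\sqrt q\le b+2b^2qs .$$

Since $\|sJ\|\le\frac12$, the map $y\mapsto y-su(y)$ is a diffeomorphism. Changing variables in the Gaussian integral, as in Ramer (1974), gives

$$\mathbb E_y\big[\det(I-sJ)\,e^{su\cdot y-s^2|u|^2/2}\big]=1 .$$

The logarithmic series gives $\ln\det(I-sJ)\ge-s\,\mathrm{tr}J-s^2\|J\|_F^2$. Therefore $\ln\mathbb E_ye^{su\cdot y}\le bs+cs^2$, uniformly in $\Pi z$. Gaussian concentration gives

$$\ln\mathbb E\,e^{sb|\Pi z|}\le sb\sqrt r+s^2b^2/2\le cs^2 .$$

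Together these prove (6).

*Step 2: interpolation.* Double the dimension of $z$. For $0\le\theta\le\pi/2$ define

$$M_\theta=\big[\cos^2\theta\,A'+\sin^2\theta\,A,\ \ \sin\theta\cos\theta\,(A-A')\big].$$

Direct computation gives

$$M_\theta M_\theta^{\mathsf T}=\cos^2\theta\,C'+\sin^2\theta\,C,\qquad \dot M_\theta=\big[\sin2\theta\,(A-A'),\ \cos2\theta\,(A-A')\big].$$

Thus $\|\dot M_\theta\|\le\sigma$ and $|\mathrm{diag}(M_\theta\dot M_\theta^{\mathsf T})|\le\sigma$. The case $\sigma=0$ is trivial. Otherwise $\Delta/\sigma$ is the integral over $\theta$ of the variables $G$ of Step 1, with $M=M_\theta$ and $B=\dot M_\theta/\sigma$.

Jensen's inequality and (6) give $\mathbb E\,e^{s\Delta/\sigma}\le e^{1+cs^2}$ for all $s$. Averaging over $s\sim\mathcal N(0,1/(4c))$ gives $\mathbb E\,e^{\Delta^2/(8c\sigma^2)}\le\sqrt2\,e$. The lemma now follows from the entropy inequality $\langle U\rangle_\pi\le\mathrm{KL}(\pi\|\mathcal N_I)+\ln\mathbb E\,e^U$. ∎

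**Lemma 2.** *Let $C,C'\in\mathcal K$ and $k=\mathrm{KL}(\nu\|\mathcal N_C)<\infty$. There is a law $\nu'$ with*

$$\mathrm{KL}(\nu'\|\mathcal N_{C'})\le k,\qquad d(T_l\nu,T_l\nu')\le c\sqrt{1+k}\;d(C,C').$$

*Proof.* Choose $A,A'$ attaining $\rho(C,C')$, so that $\sigma^2=P\,d(C,C')^2$. Let $\pi$ have density $(d\nu/d\mathcal N_C)(Az)$ with respect to $\mathcal N_I$. Then $\mathrm{KL}(\pi\|\mathcal N_I)=k$, and $Az$ has law $\nu$ under $\pi$. Let $\nu'$ be the law of $A'z$ under $\pi$. The data processing inequality gives the entropy bound.

Use the pair $\sqrt{g_l}\,\phi(Az)$, $\sqrt{g_l}\,\phi(A'z)$ in (5) and apply Lemma 1 with $\psi=\phi$. This gives $\rho(T_l\nu,T_l\nu')^2\le c\sigma^2(1+k)$. For $\psi=\phi^2$ we have $t\cdot\mathrm{diag}(T_l\nu-T_l\nu')=g_l\langle\Delta\rangle_\pi$, so Lemma 1 also bounds the diagonal part of $d$. ∎

### A.3 Sampling error

**Lemma 3.** *Let $\hat\nu$ be the empirical measure of $m$ independent samples from any law $\nu$ on $\mathbb R^P$. Then*

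$$\mathbb E\,d(T_l\hat\nu,T_l\nu)^2\le c\,\delta_m^2 .$$

*The same holds for sampling without replacement from a finite population with empirical measure $\nu$.*

*Proof.* The diagonal part contributes at most $c/m$. Put $y=\phi(h)/(\|\phi\|_\infty\sqrt P)$, so that $|y|\le1$. Let $\Sigma=\mathbb E\,yy^{\mathsf T}$, and let $\hat\Sigma$ be the corresponding sample average. It suffices to show $\mathbb E\rho(\Sigma,\hat\Sigma)^2\le c\delta_m^2$.

Work in an eigenbasis of $\Sigma$. The matrix $A=(\Sigma+I/m)^{1/2}$ has eigenvalues $a_j\in[m^{-1/2},\sqrt2]$. Define

$$B(y)_{jk}=\frac{y_jy_k}{a_j+a_k},\qquad \bar B=\frac1m\sum_{i=1}^mB(y^{(i)})-\mathbb EB(y).$$

Then $A\bar B+\bar BA=\hat\Sigma-\Sigma$, so $(A+\bar B)^2=\hat\Sigma+I/m+\bar B^2$. The triangle inequality through $A^2$ and $(A+\bar B)^2$ yields

$$\rho(\Sigma,\hat\Sigma)\le2m^{-1/2}+2\|\bar B\|.\tag{7}$$

We have $\|B(y)\|_F\le\sqrt m/2$. To bound the variance, fix a unit vector $t$ and put $\chi(a)=\sum_jt_jy_j/(a_j+a)$. Then

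$$|B(y)t|^2=\sum_ky_k^2\,\chi(a_k)^2\le\chi(m^{-1/2})^2+2\int_{m^{-1/2}}^{\sqrt2}|\chi\chi'|\,da .$$

Since $\mathbb E\,y_jy_k=0$ for $j\ne k$ and $\mathbb E\,y_j^2\le a_j^2$, we have $\mathbb E\chi^2\le1$ and $\mathbb E\chi'^2\le a^{-2}$. By Cauchy–Schwarz, $\|\mathbb EB(y)^2\|\le1+\ln2m$.

We now use the intrinsic-dimension Bernstein inequality (Tropp, 2015, Theorem 7.7.1). Let $X_i$ be independent centered symmetric matrices with $\|X_i\|\le\beta$ and $\sum_i\mathbb EX_i^2\preceq V$, and put $v=\|V\|$. Then for $x\ge\sqrt v+\beta/3$,

$$\Pr\Big(\Big\|\sum_iX_i\Big\|\ge x\Big)\le8\,\frac{\mathrm{tr}V}{v}\exp\Big(-\frac{x^2}{2v+2\beta x/3}\Big).$$

For $\bar B$, take $\beta=m^{-1/2}$. Take $V=\mathbb EB(y)^2/m$, with its top eigenvalue raised to $v=(1+\ln2m)/m$. Then $\mathrm{tr}V/v\le1+m/4$. Integrating the tail gives $\mathbb E\|\bar B\|^2\le c\delta_m^2$, and (7) completes the independent case.

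The expectation of a convex function of a sum is no larger under sampling without replacement than with replacement (Hoeffding, 1963, Theorem 4; Gross and Nesme, 2010). Apply this to $\|\bar B\|^2$ and to the diagonal part. ∎

### A.4 The Laplace principle for one layer

**Lemma 4.** *Let $u:\mathcal K\to\mathbb R$ be $\ell$-Lipschitz for $d$. Let $\hat\nu$ be the empirical measure of $h_1,\dots,h_N$, drawn i.i.d. from a law $\mu$. Then*

$$\Big|\frac1N\ln\mathbb E\,e^{Nu(T_l\hat\nu)}-\sup_\nu\big[u(T_l\nu)-\mathrm{KL}(\nu\|\mu)\big]\Big|\le c\,\ell\,\delta_N .$$

*Proof.* The lower bound follows from the Gibbs variational principle with trial law $\nu^{\otimes N}$, together with Lemma 3.

For the upper bound we use the entropy chain rule, following Dupuis and Ellis (1997). The law $Q\propto e^{Nu(T_l\hat\nu)}\mu^{\otimes N}$ is exchangeable. Let $\nu_i$ be the $Q$-conditional law of $h_{i+1}$ given $h_1,\dots,h_i$. Then

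$$\frac1N\ln\mathbb E\,e^{Nu(T_l\hat\nu)}=\frac1N\sum_{i=0}^{N-1}\mathbb E_Q\big[u(T_l\hat\nu)-\mathrm{KL}(\nu_i\|\mu)\big].$$

The right side exceeds the supremum by at most $\frac\ell N\sum_i\mathbb E_Q\,d(T_l\hat\nu,T_l\nu_i)$.

For $1\le i<N$, let $C_{\le i}$ and $C_{>i}$ be the kernels of the first $i$ and the last $N-i$ neurons. Given $\hat\nu$, each group is a sample without replacement. By Lemma 3, their distances to $T_l\hat\nu$ have $L^2(Q)$ norms at most $c\delta_i$ and $c\delta_{N-i}$.

Exchangeability also gives $T_l\nu_i=\mathbb E_Q[C_{>i}\,|\,h_1,\dots,h_i]$. Convexity of $d^2$ then implies

$$\mathbb E_Q\,d(C_{\le i},T_l\nu_i)^2\le\mathbb E_Q\,d(C_{\le i},C_{>i})^2 .$$

Hence $\mathbb E_Q\,d(T_l\hat\nu,T_l\nu_i)\le c(\delta_i+\delta_{N-i})$. The term $i=0$ is at most $c$. The average over $i$ is therefore at most $c\delta_N$. ∎

### A.5 Induction over layers

Set $u_L=F$ and define

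$$u_l(C^{(1)},\dots,C^{(l)})=\sup_\nu\big[u_{l+1}(C^{(1)},\dots,C^{(l)},T_{l+1}\nu)-\mathrm{KL}(\nu\|\mathcal N_{C^{(l)}})\big].$$

By (1), $u_0=\max(F-\Gamma/N)$. Each $u_l$ takes values in $[\inf F,\sup F]$, so each supremum can be restricted to $\mathrm{KL}\le1+\Lambda$. Lemma 2 then shows inductively that $u_l$ has Lipschitz constant $\ell_l\le\ell\,(c\sqrt{1+\Lambda})^{L-l}$.

Apply Lemma 4 conditionally on the earlier layers:

$$\Big|\frac1N\ln\mathbb E\big[e^{Nu_{l+1}}\,\big|\,\hat C^{(1)},\dots,\hat C^{(l)}\big]-u_l\Big|\le c\,\ell_{l+1}\delta_N .$$

This bound is deterministic. Integrating out the layers from last to first and adding the errors proves Theorem 1. ∎

## B Proof of Theorem 2

Decompose the likelihood as

$$\mathcal S_D(C)=-\tfrac P2\ln(2\pi\kappa)+NF(C)-\tfrac12\ln\det\Big(I+\frac C{\gamma\kappa}\Big),\qquad F(C)=-\frac{Y^{\mathsf T}R_CY}{2\kappa N}.$$

On $\mathcal K$, $F$ takes values in $[-\Lambda,0]$ and the determinant term takes values in $[-q\tau/2,0]$.

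Take $A,A'$ attaining $\rho(C,C')$, and set $M=A/\sqrt{\gamma\kappa}$ and $M'=A'/\sqrt{\gamma\kappa}$. Then

$$R_C-R_{C'}=R_C\big[(M'-M)M'^{\mathsf T}+M(M'-M)^{\mathsf T}\big]R_{C'} .$$

Since $\|R_C\|\le1$ and $\|R_CM\|\le\frac12$, and likewise for $C'$,

$$\|R_C-R_{C'}\|\le\|M-M'\|\le\sqrt\tau\,d(C,C').$$

This proves the predictor bound and shows that $F$ is $\Lambda\sqrt\tau$-Lipschitz.

For any $\ell$-Lipschitz $G:\mathcal K^L\to[0,1]$, Theorem 1 applied to $F+G$ gives

$$\big|\ln\mathbb E\,e^{\mathcal S_D+NG}-\max(\mathcal S+NG)\big|\le N(\varepsilon_N+K\ell\delta_N).\tag{8}$$

Taking $G=0$ proves (a).

For (b), let $\mathcal M$ be the closed set $\{\mathcal S\ge\max\mathcal S-N\varepsilon\}$. Put $r=4K\delta_N$ and $G=\varepsilon\min\{1,d(\cdot,\mathcal M)/r\}$. Then $\max(\mathcal S+NG)=\max\mathcal S$. By (8) and (a), the posterior expectation of $e^{NG}$ is at most $e^{N(2\varepsilon_N+\varepsilon/4)}\le e^{N\varepsilon/2}$. Markov's inequality bounds the posterior probability of $d(\hat C,\mathcal M)\ge r$ by $e^{-N\varepsilon/2}$. ∎

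## C Proof of Theorem 3

### C.1 Stationarity

Let $H_1,\dots,H_L$ be smooth functions. We show that every maximizer of $\mathcal S+\sum_lH_l(C^{(l)})$ satisfies (2), and satisfies (3) with $\partial H_l$ added to the expression for $\tilde C^{(l)}$. The kernels need not be invertible.

Define $U_L=\mathcal S_D+H_L$ and

$$U_l(C)=H_l(C)+\sup_\nu\big[U_{l+1}(T_{l+1}\nu)-N\,\mathrm{KL}(\nu\|\mathcal N_C)\big],\qquad H_0=0 .$$

Fix a maximizer, and let $\nu_l$ attain (1) for the step from $C^{(l-1)}$ to $C^{(l)}$. Then $\nu_l$ attains the supremum in $U_{l-1}(C^{(l-1)})$. We prove by downward induction that, as $C\to C^{(l)}$ in $\mathcal K$,

$$U_l(C)\ge U_l(C^{(l)})+\mathrm{tr}\,\tilde C^{(l)}(C-C^{(l)})-o(\|C-C^{(l)}\|).\tag{9}$$

For $l=L$ this is differentiability, with $\tilde C^{(L)}=\partial\mathcal S_D+\partial H_L$.

Assume (9) for $l$. Compare $\nu_l$ with $(1-s)\nu_l+s\nu$, use convexity of KL, and let $s\downarrow0$. It follows that $\nu_l$ maximizes

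$$\mathrm{tr}\,\tilde C^{(l)}T_l\nu-N\,\mathrm{KL}(\nu\|\mathcal N_{C^{(l-1)}}).$$

By the Gibbs variational principle, $\nu_l=\mathcal P_l$. This is (2).

Next let $\nu(C)$ have the same exponential tilt as $\mathcal P_l$, but base measure $\mathcal N_C$. Price's theorem in integrated form states that, for $f$ with two bounded continuous derivatives,

$$\langle f\rangle_{\mathcal N_C}-\langle f\rangle_{\mathcal N_{C'}}=\frac12\int_0^1\sum_{j,k}(C-C')_{jk}\langle\partial_j\partial_kf\rangle_{\mathcal N_{sC+(1-s)C'}}\,ds.\tag{10}$$

Hence $T_l\nu(C)$ is Lipschitz in $C$ and $\mathcal W_l(\tilde C^{(l)}|\cdot)$ is differentiable. Insert $\nu(C)$ into $U_{l-1}(C)$ and use (9):

$$U_{l-1}(C)\ge H_{l-1}(C)+\mathcal W_l(\tilde C^{(l)}|C)+U_l(C^{(l)})-\mathrm{tr}\,\tilde C^{(l)}C^{(l)}-o(\|C-C^{(l-1)}\|).$$

Equality holds at $C=C^{(l-1)}$. This is (9) for $l-1$, with $\tilde C^{(l-1)}=\partial_C\mathcal W_l+\partial H_{l-1}$.

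Taking $H_l=0$ proves (a). For (b), penalize in the manner of Ekeland (1974), with $H_l(C)=-N\|C-C^{\circ(l)}\|_{\rm rms}^2$. Comparing a maximizer with $C^\circ$ gives $\sum_l\|C^{(l)}-C^{\circ(l)}\|^2_{\rm rms}\le\varepsilon$. The residual $E^{(l)}=\partial H_l$ satisfies $\|E^{(l)}\|_1\le2N\|C^{(l)}-C^{\circ(l)}\|_{\rm rms}$. Cauchy–Schwarz over layers completes the proof of (b).

### C.2 Uniqueness and stability

Put $\theta=\tilde C/N$ and $V_\theta=g_l\phi^{\mathsf T}\theta\phi$, and let $\|\cdot\|_\infty$ be the largest absolute entry. The forward map and the rescaled backward map are

$$\mathsf F(C,\theta)=g_b\mathbf 1\mathbf 1^{\mathsf T}+g_l\frac{\langle\phi\phi^{\mathsf T}e^{V_\theta}\rangle}{\langle e^{V_\theta}\rangle},\qquad \mathsf G(C,\theta)=\frac{\langle\nabla^2e^{V_\theta}\rangle}{2\langle e^{V_\theta}\rangle},$$

with averages over $\mathcal N_C$. By the Leibniz rule, the norm

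$$\|f\|_*=\sup_h\sum_{n\le4}\frac1{n!}\sum_{j_1,\dots,j_n}|\partial_{j_1}\cdots\partial_{j_n}f(h)|$$

is submultiplicative. Thus $\|V_\theta\|_*\le c\|\theta\|_1$. For $\|\theta\|_1,\|\theta'\|_1\le1$ it follows that $\|e^{V_\theta}-e^{V_{\theta'}}\|_*\le c\|\theta-\theta'\|_1$. Together with (10), this gives

$$\|\mathsf F(C,\theta)-\mathsf F(C',\theta')\|_\infty\le c\big(\|C-C'\|_\infty+\|\theta-\theta'\|_1\big),$$

$$\|\mathsf G(C,\theta)-\mathsf G(C',\theta')\|_1\le c\big(\|\theta'\|_1\|C-C'\|_\infty+\|\theta-\theta'\|_1\big),\qquad \mathsf G(C,0)=0 .$$

For the terminal condition, use $\|\cdot\|_1\le P\|\cdot\|_F$ together with

$$\|I-R_C\|_F\le q\tau,\qquad \|R_C-R_{C'}\|_F\le\tau\|C-C'\|_\infty .$$

These show that the terminal value of $\theta$ has $\|\cdot\|_1$ norm at most $cw$, and is $cw$-Lipschitz from $\|\cdot\|_\infty$ to $\|\cdot\|_1$.

Consider an exact solution, which exists by (a), and a solution with total residual $\eta=\sum_l\|E^{(l)}\|_1/N$. If $w,\eta\le c^{-L}$ with $c$ large, backward induction keeps every $\|\theta^{(l)}\|_1$ below $1$. For the exact solution it gives $\|\theta^{(l)}\|_1\le c^Lw$.

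Let $x$ and $y$ be the largest differences over layers of the kernels (in $\|\cdot\|_\infty$) and of the $\theta$'s (in $\|\cdot\|_1$). The forward and backward estimates give

$$x\le c^Ly,\qquad y\le c^L(wx+\eta).$$

For $w\le c^{-L}$ with $c$ large enough, these imply $x\le c^L\eta$. The case $\eta=0$ gives uniqueness. Part (b) and Theorem 2(b) give the bound in (c) when $\sqrt\varepsilon\le c^{-L}$. For larger $\varepsilon$ that bound is trivial. ∎

## D Orthogonal inputs

In this appendix, $c'>0$ and the constants in $O(\cdot)$ may depend on all fixed parameters.

### D.1 Proof of Theorem 4

The NNGP kernels are $q_lI$, where $q_0=g_0$ and $q_l=g_l\langle\phi^2\rangle_{\mathcal N(0,q_{l-1})}>0$. Put

$$s=\frac{q_L}{\gamma\kappa},\qquad \mathcal S_0=-\frac P2\ln\big(2\pi\kappa(1+s)\big).$$

Then $\mathcal S_0$ is the NNGP value of the action at $Y=0$.

*The saddle-point value at $Y=0$.* Comparison with the NNGP shows that a maximizer has $\Gamma\le\frac P2\ln(1+s)$. The laws $\nu_l$ attaining (1) therefore have relative entropies $k_l=O(1)$. Let $b_l$ be the Wasserstein distance

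$$b_l=W_2(\mathcal N_{C^{(l)}},\mathcal N_{q_lI})=\big\|(C^{(l)})^{1/2}-\sqrt{q_l}\,I\big\|_F .$$

Talagrand's (1996) inequality states that $W_2(\nu,\mathcal N_C)^2\le2\|C\|\,\mathrm{KL}(\nu\|\mathcal N_C)$. Hence

$$W_2(\nu_l,\mathcal N_{q_{l-1}I})\le b_{l-1}+(\sqrt{q_{l-1}}+b_{l-1})\sqrt{2k_l}.$$

Apply $\sqrt{g_l}\,\phi$ to an optimal coupling of these two laws, and pass to the Gaussian pair with the same second moments. This bounds $b_l$ by a constant times the right side. Since $b_0=0$, we get $b_L=O(1)$.

The function $x\mapsto\ln(1+x^2/(\gamma\kappa))$ is Lipschitz. The log-determinant thus differs from its NNGP value by $O(\sqrt P)$, and

$$\max\mathcal S\le\mathcal S_0+O(\sqrt N).\tag{11}$$

*The evidence at $Y=0$.* Conditionally on $\hat C^{(L-1)}$, the matrix $Z=\hat C^{(L)}/(\gamma\kappa)$ is an average of $N$ i.i.d. rank-one matrices. Let $\bar Z$ be its conditional mean and $\bar s=\mathrm{tr}\bar Z/P$. Each diagonal entry of $\hat C^{(l)}$ evolves as the kernel of a single input. The law of large numbers therefore gives $\bar s\to s$ in $L^1$.

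By Cauchy–Binet and independence, a principal minor of $Z$ of order $k$ has conditional mean $\prod_{i=0}^{k-1}(1-i/N)$ times the same minor of $\bar Z$. This factor is at most $e^{-k(k-1)/(2N)}$. Summing over minors and using Maclaurin's inequality,

$$\mathbb E\big[\det(I+Z)\,\big|\,\hat C^{(L-1)}\big]\le\sum_k\binom Pk\bar s^{\,k}e^{-k(k-1)/(2N)}=(1+\bar s)^P\,\big\langle e^{-k(k-1)/(2N)}\big\rangle .$$

In the last average, $k$ is binomial with parameters $P$ and $\bar s/(1+\bar s)$. This average never exceeds $1$. When $\bar s\ge s/2$, Chernoff's bound shows that it is at most $e^{-c'N}$. Two applications of Jensen's inequality give, for large $N$,

$$\ln p(0)\ge-\tfrac P2\ln(2\pi\kappa)-\tfrac12\mathbb E\ln\det(I+Z)\ge\mathcal S_0+c'N .$$

With (11), this proves $\mathcal E(0)\ge c'N$.

*A label vector with $\mathcal E\le\ln4$.* Let $p_0(Y)=\mathcal N(Y|0,\kappa(1+s)I)$ be the NNGP evidence. Then $\max\mathcal S\ge\ln p_0(Y)$. Under $p_0$, the ratio $p/p_0$ has mean one. Markov's inequality, applied to this ratio and to $|Y|^2$, gives a vector $Y$ with $p(Y)\le4p_0(Y)$ and $|Y|^2\le2\kappa(1+s)P$. This completes (a).

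*The predictor.* Use the labels $tY$ with $0\le t\le1$. Both $\ln p(tY)$ and $\max\mathcal S$ are Lipschitz in $t$. Wherever $\max\mathcal S$ is differentiable, its derivative equals $\partial_t\mathcal S(C)$ at every maximizer $C$. At such $t$,

$$\frac d{dt}\mathcal E(tY)=\frac1\kappa\,Y\cdot\big(\bar f-f_{C^{(L)}}\big),$$

where both predictors are computed for the labels $tY$. By (a), this derivative has magnitude at least $c'N$ at some such $t$. Cauchy–Schwarz and $|Y|^2=O(P)$ prove (b). ∎

### D.2 Adaptation persists at large feature scales

Keep $\phi$ and the variances as in Theorem 4, and let $\gamma$ be an integer with $\gamma\to\infty$. Take $n=P/\gamma$ orthogonal inputs of squared norm $D$, with labels $y_j=\pm1$, and repeat each input $\gamma$ times.

Leave the lower layers at their NNGP values. In the last hidden layer, put $\zeta=n^{-1/2}\sum_jy_j\phi(h_j)$ and multiply the Gaussian law by $1+t(\zeta^2-\langle\zeta^2\rangle)$. For small $t>0$ this is a probability law.

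Let $m_2$ and $m_4$ be the second and fourth Gaussian moments of $\phi(h_j)$. Then

$$v:=\mathrm{Var}(\zeta^2)=2m_2^2\Big(1-\frac1n\Big)+\frac{m_4-m_2^2}{n}$$

is bounded above and away from zero, uniformly in $n$. The entropy cost is at most $Nt^2v$. The variables $y_j\phi(h_j)$ remain exchangeable, so $Y$ is an eigenvector of $C^{(L)}/\gamma$ with eigenvalue $q_L+g_Ltv$. The determinant term changes by at most $q\tau/2=o(N)$. Therefore

$$\max\mathcal S-\mathcal S(C_{\rm NNGP})\ge\frac P2\Big[\frac1{q_L+\kappa}-\frac1{q_L+g_Ltv+\kappa}\Big]-Nt^2v-o(N).$$

For a sufficiently small fixed $t$, the right side is at least $c'N$. ∎
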